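\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\K{{\mathcal K}}
\def\W{{\mathcal W}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Homomorphisms with dense range]{Homomorphisms with dense range in\\ simple exact $C^*$-algebras are continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rickart proved that a homomorphism of a Banach algebra onto a dense subalgebra of a simple unital Banach algebra is continuous. We obtain the same conclusion, for homomorphisms and Jordan homomorphisms, when the target is any simple exact $C^*$-algebra, with or without identity. More generally, the target can be an exact $C^*$-algebra whose primitive ideal space has a dense set of locally closed points, a $C^*$-algebra with a faithful densely defined lower semicontinuous trace, or the group algebra of a unimodular group. These results settle two recently posed problems, one of which concerns the stabilised Razak--Jacelon algebra.
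\end{abstract}

\maketitle

\section*{Introduction}

The \emph{separating space} of a linear map $T:A\to B$ between Banach spaces is
\[
S(T):=\{b\in B: \text{there exist $a_n\to 0$ in $A$ such that $Ta_n\to b$}\}.
\]
By the closed graph theorem, $T$ is continuous exactly when $S(T)=\{0\}$. Suppose that $T$ is a homomorphism of Banach algebras. Rickart showed that $T$ is continuous if it has dense range and $B$ is strongly semisimple, which is the case when $B$ is simple and unital \cite{Ric}. Johnson showed that $T$ is continuous if it is surjective and $B$ is semisimple \cite{Joh}. The \emph{dense range problem} asks whether dense range and semisimplicity together suffice; see \cite[Chapter~5]{Dal} for the background.

When $B$ is a $C^*$-algebra, $S(T)$ is an ideal in $B$, and each of its elements is a limit of elements whose spectral radii tend to $0$. There are two familiar obstructions to this. A non-zero projection is never such a limit \cite{New}, and a tracial state vanishes on every such limit. The closest earlier result we know, which also covers Jordan homomorphisms, is \cite[Theorem~5.3]{Obs}. It implies that a simple $C^*$-algebra which receives a discontinuous Jordan homomorphism with dense range has no non-zero projections and no tracial states.

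This leaves out many simple nuclear algebras, since the stabilisation of a stably projectionless algebra has neither. The standard example is $\W\otimes\K$, where $\W$ is the Razak--Jacelon algebra \cite{Jac}. Problem~8.1 of \cite{Obs} asks whether every homomorphism or Jordan homomorphism with dense range in $\W\otimes\K$ is continuous. Problem~8.2 asks, for a Jordan homomorphism $T$ with dense range and a densely defined lower semicontinuous trace $\tau$ on $B$, whether $\tau(x^*x)=0$ for every $x\in S(T)$ such that $\tau(x^*x)$ is finite.

We show that both answers are yes (Corollary~\ref{problem} and Example~\ref{razak}). We then solve the dense range problem for all simple exact $C^*$-algebras, and indeed for all exact $C^*$-algebras $B$ such that the locally closed points are dense in $\Prim B$ (Theorem~\ref{exact}). We also solve it for $L^1(G)$ when $G$ is unimodular or a connected Lie group. The domain is always an arbitrary Banach algebra. We do not solve the problem for every $C^*$-algebra, and Remark~\ref{limits} describes the cases we miss.

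The difficulty with an unbounded trace is that the range of $T$ need not contain any non-zero element of its domain. So although a positive element $h\in S(T)$ of finite trace is close to an element $x$ of small spectral radius, we can apply neither the trace nor a determinant to $x$. We therefore compare $x$ with the error $e=x-h$. The quotient $(1-zx)(1-ze)^{-1}$ does have a determinant, its logarithm is holomorphic on a large disc, and the real part of this logarithm has an upper bound which depends only on $h$ and the radius of the disc. The Taylor coefficients then control the numbers $\tau(h^k)$.

The tools in this argument are classical. The determinant is that of Fuglede and Kadison \cite{FK}, which Brown studied for semifinite traces \cite{Bro}, and we use the integral formula of de~la~Harpe and Skandalis \cite{HS}. For trace-class operators, the determinant of our quotient is a perturbation determinant in the sense of \cite[Chapter~IV]{GK}. Function theory was brought to bear on Johnson's theorem by Aupetit \cite{Aup}, and Skoufranis has used finite and semifinite traces to show that certain normal operators are not limits of nilpotent ones \cite{Sk1,Sk2}.

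Section~\ref{sec-radius} contains our estimate for the spectral radius near a positive element of finite trace. In Section~\ref{sec-traces} we apply it to separating spaces and answer the two problems. In Section~\ref{sec-exact} we combine it with a theorem of Kirchberg to deal with exact algebras, and Section~\ref{sec-groups} gives the applications to group algebras.

\subsection*{Conventions}
All algebras are complex. We write $\widetilde A$ for the algebra obtained by adjoining a new identity to $A$, and $r(a)$ for the spectral radius of $a$. Ideals in $C^*$-algebras are closed and two-sided unless we call them algebraic. A $C^*$-algebra $K$ is \emph{stably projectionless} if no $M_n(K)$ contains a non-zero projection; equivalently, $K\otimes\K$ contains none.

A \emph{trace} on a $C^*$-algebra $K$ is a lower semicontinuous, additive and positively homogeneous function $\tau:K_+\to[0,\infty]$ such that $\tau(0)=0$ and $\tau(x^*x)=\tau(xx^*)$. The set $\ker\tau:=\{x:\tau(x^*x)=0\}$ is an ideal, and $\tau$ is \emph{faithful} if this ideal is zero. We say that $\tau$ is \emph{degenerate} if it takes no values other than $0$ and $\infty$, and \emph{densely defined} if it is finite on a dense subset of $K_+$. A densely defined trace is finite on the positive part of the Pedersen ideal \cite[Theorem~5.6.1]{Ped}, and hence satisfies
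\begin{equation}\label{pedersen}
\tau((b-\epsilon)_+)<\infty\ \text{ for $b\in K_+$ and $\epsilon>0$.}
\end{equation}

\section{Traces and the spectral radius}\label{sec-radius}

Throughout this section, $K$ is an ideal in a unital $C^*$-algebra $C$, $\tau$ is a trace on $K$, and $h$ is a positive element of $K$ such that $\tau(h)<\infty$.

We recall some facts from \cite[\S6.1]{Dix}. The set $N:=\{x\in K:\tau(x^*x)<\infty\}$ is a self-adjoint algebraic ideal in $K$. The space $M:=\operatorname{span}\{xy:x,y\in N\}$ is spanned by its positive elements, and these are precisely the positive elements of finite trace. The trace extends to a linear functional on $M$, also denoted by $\tau$, which satisfies $\tau(m^*)=\overline{\tau(m)}$ for $m\in M$ and $\tau(xy)=\tau(yx)$ for $x,y\in N$.

Since $(cx)^*(cx)\leq\|c\|^2x^*x$ for $c\in C$, both $N$ and $M$ are algebraic ideals in $C$. For $x,y\in N$ we have $\tau(cxy)=\tau(ycx)=\tau(xyc)$, so
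\begin{equation}\label{cyclic}
\tau(cm)=\tau(mc)\ \text{ for $c\in C$ and $m\in M$.}
\end{equation}
It follows that
\[
\phi(c):=\tau(hc)=\tau(h^{1/2}ch^{1/2})
\]
defines a positive functional on $C$, which has norm $\phi(1)=\tau(h)$ and satisfies
\begin{equation}\label{tauphi}
\tau(ahb)=\phi(ba)\ \text{ for $a,b\in C$.}
\end{equation}
The functional $\tau$ need not be norm-continuous on $M$, so whenever we take a limit we first use \eqref{tauphi} to rewrite things in terms of $\phi$.

\begin{thm}\label{radius}
If $x_n\to h$ in $C$, then
\[
\liminf_{n\to\infty}r(x_n)\geq\|h+\ker\tau\|,
\]
where the norm is that of $K/\ker\tau$. In particular, if $r(x_n)\to0$, then $\tau(h)=0$.
\end{thm}

The proof uses the following form of the inequality $\log t\leq t-1$. The left-hand side of \eqref{detineq} is twice the logarithm of the Fuglede--Kadison determinant of $g(1)$, but we give a direct argument which needs no theory of determinants.

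\begin{lemma}\label{det}
Suppose that $y:[0,1]\to C$ is continuously differentiable, that $y(0)=0$, and that $g(t):=1+hy(t)$ is invertible for every $t$. Then
\begin{equation}\label{detineq}
2\re\int_0^1\phi\big(y'(t)g(t)^{-1}\big)\,dt\leq 2\|y(1)\|\,\tau(h)+\|y(1)\|^2\,\tau(h^2).
\end{equation}
\end{lemma}

\begin{proof}
We suppress the variable $t$, and set
\[
q:=g^*g-1=hy+y^*hg.
\]
Then $q$ and $q'=hy'+(y')^*hg+y^*hg'$ take values in $M$, and for $c\in C$ Equation~\eqref{tauphi} gives
\begin{align*}
\tau(qc)&=\phi(yc)+\phi(gcy^*),\\
\tau(q'c)&=\phi(y'c)+\phi(gc(y')^*)+\phi(g'cy^*).
\end{align*}
Since $\phi$ is bounded, both expressions are jointly continuous in $t$ and $c$, and
\begin{equation}\label{productrule}
\frac{d}{dt}\tau(qc)=\tau(q'c)+\tau(qc')
\end{equation}
for every continuously differentiable function $c:[0,1]\to C$.

For $s\in[0,1]$, the element $1+sq=(1-s)1+sg^*g$ is positive and invertible, and we denote its inverse by $w_s$. It commutes with $q$, and satisfies
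\[
\frac{\partial w_s}{\partial t}=-sw_sq'w_s\quad\text{and}\quad
\frac{\partial}{\partial s}(sw_s)=w_s-sqw_s^2=w_s^2.
\]
So \eqref{productrule} and \eqref{cyclic} imply that
\[
\frac{\partial}{\partial t}\tau(qw_s)=\tau(q'w_s)-s\,\tau(qw_sq'w_s)=\tau(q'w_s^2).
\]
We also have $\int_0^1w_s^2\,ds=w_1=g^{-1}(g^*)^{-1}$. Now define $F(t):=\int_0^1\tau(qw_s)\,ds$. The joint continuity noted above allows us to differentiate under the integral sign, and then to move the integral inside $\tau(q'\,\cdot\,)$. Since $q'=(g')^*g+g^*g'$, and $g'=hy'$ belongs to $M$, we obtain
\begin{align*}
F'(t)&=\tau\big(q'g^{-1}(g^*)^{-1}\big)\\
&=\tau\big((g^{-1}g')^*\big)+\tau(g'g^{-1})\\
&=2\re\phi(y'g^{-1}).
\end{align*}
Because $F(0)=0$, the left-hand side of \eqref{detineq} is $F(1)$.

Finally, we take $t=1$. Each $q-qw_s=sq^2w_s$ is a positive element of $M$, and therefore
\[
F(1)\leq\tau(q)=2\re\phi(y)+\tau(hyy^*h)\leq2\|y\|\,\tau(h)+\|y\|^2\,\tau(h^2).\qedhere
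\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{radius}]
Fix $\rho>\liminf r(x_n)$, and write $e_n:=x_n-h$. After passing to a subsequence, we may suppose that $r(x_n)<\rho$ and $\|e_n\|<\rho/2$ for all $n$. Set
\[
L:=4\rho^{-1}\tau(h)+4\rho^{-2}\tau(h^2),
\]
and notice that $L$ does not depend on $n$.

For the moment we fix $n$, and write $x=x_n$ and $e=e_n$. There is an open disc $U$, centred at $0$ and of radius greater than $\rho^{-1}$, on which both $1-zx$ and $1-ze$ are invertible. For $z\in U$ we define $y(z):=-z(1-ze)^{-1}$. Then
\[
g(z):=1+hy(z)=(1-zx)(1-ze)^{-1}
\]
is invertible, and $y'(z)=-(1-ze)^{-2}$. Let $f$ be the holomorphic function on $U$ such that $f(0)=0$ and
\[
f'(z)=\phi\big(y'(z)g(z)^{-1}\big)=-\phi\big((1-ze)^{-1}(1-zx)^{-1}\big).
\]
Expanding the two inverses near $0$ shows that $f(z)=\sum_{k\geq1}c_kz^k$, where
\begin{equation}\label{taylor}
c_k=-\frac1k\sum_{j=0}^{k-1}\phi(e^jx^{k-1-j}).
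\end{equation}

When $|z|=\rho^{-1}$ we have $\|y(z)\|\leq2\rho^{-1}$. Thus applying Lemma~\ref{det} to the function $t\mapsto y(tz)$ gives
\[
2\re f(z)=2\re\int_0^1zf'(tz)\,dt\leq L.
\]
We now use Carath\'eodory's argument. The function
\[
u(\theta):=L-2\re f(\rho^{-1}\exp(i\theta))
\]
is non-negative, and has mean value $L$ because $f(0)=0$. For $k\geq1$, its $k$th Fourier coefficient is $-c_k\rho^{-k}$, and hence $|c_k|\leq L\rho^k$. In view of \eqref{taylor}, we have proved that
\[
\Big|\sum_{j=0}^{k-1}\phi(e_n^jx_n^{k-1-j})\Big|\leq kL\rho^k\ \text{ for all $n$ and all $k\geq1$.}
\]
As $n\to\infty$ with $k$ fixed, the terms with $j\geq1$ tend to $0$, and we deduce that
\begin{equation}\label{moments}
\phi(h^{k-1})\leq kL\rho^k\ \text{ for all $k\geq1$.}
\end{equation}

The restriction of $\phi$ to $C^*(1,h)$ is given by a finite positive measure $\mu$ on the spectrum of $h$. For $\lambda>\rho$, Equation~\eqref{moments} gives $\lambda^{k-1}\mu([\lambda,\infty))\leq kL\rho^k$, and letting $k\to\infty$ shows that $\mu([\lambda,\infty))=0$. So $\mu$ is supported in $[0,\rho]$, and $v:=h^{1/2}(h-\rho)_+$ satisfies
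\[
\tau(v^*v)=\phi\big((h-\rho)_+^2\big)=0.
\]
Thus $v\in\ker\tau$, which means that the image of $h$ in $K/\ker\tau$ has spectrum in $[0,\rho]$. This proves the inequality.

If $r(x_n)\to0$, the inequality says that $h\in\ker\tau$. Then $h^{1/2}\in\ker\tau$ too, and $\tau(h)=0$.
\end{proof}

\begin{remark}
When $\tau$ is faithful, Theorem~\ref{radius} and the inequality $r(x)\leq\|x\|$ show that the spectral radius on $C$ is continuous at $h$. The hypothesis $\tau(h)<\infty$ cannot be omitted. The usual trace on $B(\ell^2)$ is faithful, but every positive operator with spectrum $[0,1]$ is a limit of nilpotent operators \cite{Herr}.
\end{remark}

\section{Automatic continuity from unbounded traces}\label{sec-traces}

A linear map $T:A\to B$ between algebras is a \emph{Jordan homomorphism} if $T(a^2)=(Ta)^2$ for all $a$. Such a map preserves the product $a\circ b:=ab+ba$. The identity $2aba=a\circ(a\circ b)-a^2\circ b$ and polarisation then give
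\begin{equation}\label{triple}
\begin{split}
T(aba)&=(Ta)(Tb)(Ta),\\
T(abc+cba)&=(Ta)(Tb)(Tc)+(Tc)(Tb)(Ta).
\end{split}
\end{equation}
We begin with two well-known properties of the separating space.

\begin{lemma}\label{sep}
Suppose that $T$ is a Jordan homomorphism from a Banach algebra $A$ to a $C^*$-algebra $B$.
\smallskip

\textnormal{(a)} Every element of $S(T)$ is the limit of a sequence $\{x_n\}$ in $B$ such that $r(x_n)\to0$.
\smallskip

\textnormal{(b)} If $T$ has dense range, then $S(T)$ is an ideal in $B$.
\end{lemma}

\begin{proof}
Extend $T$ to a unital Jordan homomorphism of $\widetilde A$ into $\widetilde B$. If $a\in\widetilde A$ is invertible, then \eqref{triple} gives $(Ta)T(a^{-2})(Ta)=1$, so $Ta$ is invertible. Thus $r(Ta)\leq r(a)\leq\|a\|$ for every $a\in A$, and (a) follows.

The separating space is a closed subspace of $B$. If $a_n\to0$ and $Ta_n\to b$, then for each $a\in A$ we have $a\circ a_n\to0$ and $T(a\circ a_n)\to(Ta)\circ b$. When $T$ has dense range, it follows that $c\circ b\in S(T)$ for all $c\in B$ and $b\in S(T)$. By a theorem of Civin and Yood \cite{CY}, every closed subspace of a $C^*$-algebra with this property is an ideal.
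\end{proof}

\begin{thm}\label{degenerate}
Suppose that $T$ is a Jordan homomorphism with dense range from a Banach algebra to a $C^*$-algebra $B$, and that $K$ is an ideal of $B$ contained in $S(T)$. Then every trace on $K$ is degenerate.
\end{thm}

\begin{proof}
Let $\tau$ be a trace on $K$, and suppose that $h\in K_+$ has finite trace. Lemma~\ref{sep}(a) gives $x_n\in B$ such that $x_n\to h$ and $r(x_n)\to0$. Since $K$ is an ideal in $C:=\widetilde B$, Theorem~\ref{radius} implies that $\tau(h)=0$.
\end{proof}

Our first corollary answers \cite[Problem~8.2]{Obs}. For the densely defined traces considered there, it shows that the finiteness assumption in the problem is not needed.

\begin{cor}\label{problem}
Suppose that $T$ is a Jordan homomorphism with dense range from a Banach algebra to a $C^*$-algebra $B$, that $\tau$ is a trace on $B$, and that $x\in S(T)$. If $\tau(x^*x)<\infty$, or if $\tau$ is densely defined, then $\tau(x^*x)=0$.
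\end{cor}

\begin{proof}
By Lemma~\ref{sep}(b), we can apply Theorem~\ref{degenerate} to the restriction of $\tau$ to $K=S(T)$. Since $x^*x\in S(T)$, this deals with the first case. If $\tau$ is densely defined, then each $(x^*x-\epsilon)_+$ belongs to $S(T)$ and has finite trace by \eqref{pedersen}. So it has trace $0$, and lower semicontinuity gives $\tau(x^*x)=0$.
\end{proof}

\begin{cor}\label{faithful}
Suppose that a $C^*$-algebra $B$ has a family $\{\tau_i\}$ of densely defined traces such that $\bigcap_i\ker\tau_i=\{0\}$. Then every Jordan homomorphism with dense range from a Banach algebra to $B$ is continuous.
\end{cor}

\begin{proof}
Corollary~\ref{problem} says that the separating space lies in every $\ker\tau_i$.
\end{proof}

\begin{example}\label{razak}
The Razak--Jacelon algebra $\W$ is simple and has a tracial state $\tau_{\W}$ \cite{Jac}. Thus $\tau_{\W}\otimes\operatorname{Tr}$ is a non-zero densely defined trace on the simple algebra $\W\otimes\K$, and is therefore faithful. Corollary~\ref{faithful} implies that every homomorphism or Jordan homomorphism from a Banach algebra with dense range in $\W\otimes\K$ is continuous. This answers \cite[Problem~8.1]{Obs}.
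\end{example}

\section{Automatic continuity from simple subquotients}\label{sec-exact}

For exact algebras we can replace the hypothesis on traces by one on the ideal structure. Recall that a point in a topological space is \emph{locally closed} if it is open in its closure.

\begin{thm}\label{exact}
Suppose that $B$ is an exact $C^*$-algebra, and that the locally closed points are dense in $\Prim B$. Then every Jordan homomorphism with dense range from a Banach algebra to $B$ is continuous.
\end{thm}

We use two deep theorems of Kirchberg. The first says that quotients of exact $C^*$-algebras are exact (see \cite[\S9.4]{BO}). The second says that every non-zero simple, exact and stably projectionless $C^*$-algebra has a non-zero densely defined trace \cite{Kir}; it builds on work of Blackadar and Cuntz \cite{BC} and of Haagerup \cite{Haa}.

To apply the second theorem we have to rule out projections in matrix algebras, and matrix amplifications of Jordan homomorphisms are not in general Jordan homomorphisms. So we first observe that the theorem of Herstein \cite{Hers} and Smiley \cite{Smi} on Jordan homomorphisms onto prime rings holds, with the same proof, for maps with dense range.

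\begin{lemma}\label{prime}
A Jordan homomorphism $T$ with dense range from an algebra $A$ to a prime $C^*$-algebra $B$ is either a homomorphism or an anti-homomorphism.
\end{lemma}

\begin{proof}
Fix $a,b\in A$, write $x=Ta$, $y=Tb$ and $m=T(ab)$, and set
\[
G=G(a,b):=m-xy\quad\text{and}\quad H=H(a,b):=m-yx.
\]
Then $T(ba)=xy+yx-m$. For $c\in A$ and $z=Tc$, we apply $T$ to the identity
\[
a(bcb)a+b(aca)b=(ab)c(ba)+(ba)c(ab),
\]
and use \eqref{triple} to get
\[
xyzyx+yxzxy=mz(xy+yx-m)+(xy+yx-m)zm.
\]
This rearranges to $GzH=-HzG$, which by density holds for all $z\in B$. Using this relation three times shows that, for all $z,w\in B$,
\[
G(zGw)H=-(HzG)wG=Gz(HwG)=-GzGwH.
\]
Thus $GzGwH=0$, and since $B$ is prime we have $G=0$ or $H=0$.

The maps $G$ and $H$ are bilinear, and a vector space is never the union of two proper subspaces. Hence for each $a$, either $G(a,\cdot)$ or $H(a,\cdot)$ vanishes identically. The same argument in the first variable shows that $G$ or $H$ vanishes on $A\times A$.
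\end{proof}

\begin{lemma}\label{noproj}
Suppose that $T$ is a Jordan homomorphism with dense range from a Banach algebra $A$ to a prime $C^*$-algebra $B$. Then $S(T)$ is stably projectionless.
\end{lemma}

\begin{proof}
By Lemma~\ref{prime}, after replacing $A$ by its opposite algebra if necessary, we may suppose that $T$ is a homomorphism. Applying $T$ to each entry then gives a homomorphism of the Banach algebra $M_n(A)$ into $M_n(B)$, whose separating space contains $M_n(S(T))$. So if $p\in M_n(S(T))$ is a projection, Lemma~\ref{sep}(a) gives $x_j\to p$ with $r(x_j)\to0$.

We finish as in \cite{New}. Let $\Gamma$ be the circle with centre $1$ and radius $1/2$. The resolvents of $x_j$ converge to that of $p$ uniformly on $\Gamma$, so
\[
p=\frac1{2\pi i}\int_\Gamma(\lambda-p)^{-1}\,d\lambda=\lim_{j\to\infty}\frac1{2\pi i}\int_\Gamma(\lambda-x_j)^{-1}\,d\lambda.
\]
The integrals on the right vanish once $r(x_j)<1/2$, and hence $p=0$.
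\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Suppose that $T:A\to B$ is a discontinuous Jordan homomorphism with dense range. Then $S(T)$ is a non-zero ideal, and the primitive ideals which do not contain it form a non-empty open subset of $\Prim B$. We choose a locally closed point $P$ in this subset, and let $Q:B\to B/P$ be the quotient map. Then $Q\circ T$ is a Jordan homomorphism with dense range in the prime algebra $B/P$. The ideal $S(Q\circ T)$ contains $Q(S(T))$, and so is non-zero.

The space $\Prim(B/P)$ is homeomorphic to the closure of $\{P\}$, in which $\{P\}$ is open. The ideal $K$ of $B/P$ corresponding to this open set has exactly one primitive ideal, and hence is non-zero and simple. Two non-zero ideals in a prime algebra have non-zero intersection, so $K\subset S(Q\circ T)$.

Lemma~\ref{noproj} now implies that $K$ is stably projectionless. It is also exact, being an ideal in a quotient of $B$. By Kirchberg's second theorem, $K$ has a non-zero densely defined trace $\tau$. Theorem~\ref{degenerate} says that $\tau$ is degenerate, so it vanishes on a dense subset of $K_+$. But then lower semicontinuity forces $\tau=0$, which is a contradiction.
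\end{proof}

Every point of a $T_1$ space or a finite $T_0$ space is locally closed, so we have:

\begin{cor}\label{simple}
Suppose that $B$ is an exact $C^*$-algebra which is simple, or has finitely many ideals, or in which every primitive ideal is maximal. Then every Jordan homomorphism with dense range from a Banach algebra to $B$ is continuous.
\end{cor}

\begin{remark}\label{limits}
Exactness was used only to produce a trace. For an arbitrary simple $C^*$-algebra $B$, Corollary~\ref{faithful} and Lemma~\ref{noproj} give automatic continuity unless $B$ is stably projectionless and has no non-zero densely defined trace. We do not decide this remaining case, because Lemma~\ref{det} uses linearity and so does not apply to quasitraces. Our results also say nothing about the purely infinite AH-algebra of \cite{Ror}. It is nuclear, but its ideal lattice is isomorphic to $[0,1]$, and so its primitive ideal space has no locally closed points.
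\end{remark}

\section{Algebras arising from locally compact groups}\label{sec-groups}

Our conclusions pass from a $C^*$-algebra to the Banach algebras which sit densely inside it.

\begin{prop}\label{subalg}
Suppose that $B$ satisfies the hypotheses of Corollary~\ref{faithful} or of Theorem~\ref{exact}, that $D$ is a Banach algebra, and that $\iota:D\to B$ is an injective homomorphism with dense range. Then every Jordan homomorphism $T$ with dense range from a Banach algebra to $D$ is continuous.
\end{prop}

\begin{proof}
The hypothesis on $B$ implies that $\iota$ is continuous. Thus $\iota\circ T$ has dense range, and it is continuous too. Now $\iota(S(T))\subset S(\iota\circ T)=\{0\}$, and the injectivity of $\iota$ gives $S(T)=\{0\}$.
\end{proof}

\begin{cor}\label{groups}
Suppose that $G$ is a unimodular locally compact group or a connected Lie group. Then every Jordan homomorphism with dense range from a Banach algebra to $L^1(G)$ or to $C_r^*(G)$ is continuous.
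\end{cor}

\begin{proof}
The left regular representation $\lambda$ is an injective homomorphism of $L^1(G)$ onto a dense subalgebra of $C_r^*(G)$. By Proposition~\ref{subalg}, it suffices to check that Corollary~\ref{faithful} or Theorem~\ref{exact} applies to $C_r^*(G)$.

If $G$ is unimodular, the Plancherel weight $\tau$ is a faithful normal trace on the group von Neumann algebra, and $\tau(\lambda(f)^*\lambda(f))=\|f\|_2^2$ for $f\in C_c(G)$ (see \cite[\S7.2]{Ped}). Its restriction to $C_r^*(G)$ is therefore a faithful densely defined trace, and Corollary~\ref{faithful} applies.

If $G$ is a connected Lie group, then $C^*(G)$ is nuclear by work of Connes \cite{Con}, and every point of $\Prim C^*(G)$ is locally closed by a theorem of Moore and Rosenberg \cite{MR}. Both properties pass to the quotient $C_r^*(G)$, and Theorem~\ref{exact} applies.
\end{proof}

\end{document}
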